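\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\tfin}{t_{\rm fin}}
\newcommand{\Ks}{K_{\rm s}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Finite time blow-up for the planar Euler alignment system with mildly singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one dimension, a mildly singular but non-integrable interaction kernel keeps the solutions of the Euler alignment system smooth. We show that non-integrability does not have this effect in two dimensions. Every kernel in a natural class, which contains kernels equal to $|x|^{-2}$ near the origin, has a non-negative radial perturbation, arbitrarily small in $L^1$, for which some smooth initial condition without vacuum leads to a finite time blow-up. There is no external force. The solution develops an infinite sequence of thin dense rings, each of which creates the next one on a smaller scale and in a shorter time.
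\end{abstract}

\section{Introduction}

\subsubsection*{The Euler alignment system}

The density $\rho$ and the velocity $u$ of a large flock obeying the Cucker-Smale rule \cite{CS} are described by the Euler alignment system
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\label{e1}\\
&\partial_tu+u\cdot\nabla u=\int_{\R^d}\psi(x-x')[u(t,x')-u(t,x)]\rho(t,x')dx'.\label{e2}
\end{align}
Without the influence function $\psi\ge0$, this is the Burgers equation, and shocks form. The basic question is which $\psi$ prevent this.

In one dimension, the dividing line is the integrability of $\psi$ at the origin. For integrable kernels there is a critical threshold, beyond which solutions blow up \cite{TT,CCTT,Tan20}. For the fractional kernels $|x|^{-1-\alpha}$, all smooth solutions without vacuum are global \cite{DKRT,ST1,ST3}, and this survives the addition of regular attractive, repulsive or misaligning interactions \cite{KT,MTX}. An and Ryzhik \cite{AR} conjectured that it suffices for $\psi\ge 0$ to be non-integrable, and proved this for a class of mildly singular kernels. These results rest on one fact. With
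\[
\cL f(x)=\int\psi(x-x')(f(x)-f(x'))dx',
\]
the ratio $(\partial_xu-\cL\rho)/\rho$ is transported by the flow, for any even $\psi$.

This law is lost when $d\ge2$. For singular kernels, global regularity is known for nearly aligned flocks \cite{Shv,DMPW}, and for unidirectional flows, which retain the one-dimensional law \cite{LS,LMTX,TX}. The case of general large data is described as open in \cite{TX}. The examples of blow-up in the literature that we know of require an integrable kernel \cite{TT,Tan20,CT} or an initial vacuum \cite{Tan19,AC}. It is thus natural to ask if the loss of the conservation law is only a technical obstacle, so that a non-integrable kernel regularizes in every dimension.

\subsubsection*{The main result}

We answer this question in the negative, within the mildly singular regime. Let $d=2$ and
\[
\psi_0(x)=\frac{m(|x|)}{|x|^2},
\]
with a smooth function $m\ge0$ on $(0,\infty)$. We assume the following.

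(i) The kernel $\psi_0$ is radially non-increasing, and is not integrable at the origin.

(ii) The function $m$ has bounded variation, and $m(r)+r|m'(r)|\le C(1+r)^{-2}$.

\noindent For instance, $\psi_0$ may be $|x|^{-2}$ or $|x|^{-2}|\log|x||^{-1}$ near the origin.

\begin{thm}\label{thm-main}
Let $\psi_0$ satisfy {\rm(i)} and {\rm(ii)}, and let $\varepsilon>0$. There exist a radial function $\phi\ge0$, smooth outside the origin and supported in $\{|x|\le\varepsilon\}$, with
\begin{equation}\label{phi-bounds}
\|\phi\|_{L^1}\le\varepsilon,\qquad \phi(x)\le c_\alpha|x|^{-2-\alpha}~\hbox{ for every $\alpha>0$},
\end{equation}
and an initial condition with $\rho_0-1,u_0\in C_c^\infty(\R^2)$ and $\min\rho_0>0$, such that the smooth solution of (\ref{e1})-(\ref{e2}) with $\psi=\psi_0+\phi$ blows up in a finite time.
\end{thm}

The kernel $\psi$ is non-integrable and, as in \cite{AR}, less singular than any fractional kernel. Hence, the conjecture of \cite{AR} has no analogue in the plane. More generally, no condition on the kernel that is stable under small integrable perturbations can give global regularity in this class. The same solution, extended trivially, solves the system in $\R^d$, $d\ge3$, for any kernel whose planar marginal is $\psi$.

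We should also say what is not proved. The function $\phi$ is supported on a sparse sequence of thin annuli, and $\psi_0+\phi$ is neither monotone nor of the H\"ormander-Mikhlin type assumed in \cite{AR}. We do not decide if blow-up occurs for $\psi_0$ itself, and we do not treat the fractional kernels.

Let us explain the mechanism. The solution is invariant under rotations, with a radial velocity $v$ and a swirl $w$; flows of this kind without swirl were studied, for bounded kernels, in \cite{Tan21}. On small scales near a circle where $w\neq0$, the system reduces to
\[
\partial_t\rho+\partial_y(\rho v)=0,\qquad D_tv=w+\cC v,\qquad D_tw=\cC w,
\]
where $D_t=\partial_t+v\partial_y$, $\cC$ is the alignment operator, and the term $w$ is the centrifugal force. Now $(v_y-\cL\rho)/\rho$ is no longer conserved: its material derivative is $w_y/\rho$. Suppose that a layer of fluid collapses. The singular kernel does stop the collapse, but only after the layer has become an extremely thin ring, which we call a wall. At a suitable moment, some distant fluid particle is at rest relative to the wall. If their distance is the radius of one of the annuli of $\phi$, the wall imprints a large gradient of $w$ on a tiny neighborhood of that particle. This neighborhood then collapses, much faster than the first layer, and the process repeats. We never need to know the inner structure of a wall. Its momentum and its thickness are controlled, and that is enough.

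Building a singularity from an infinite sequence of layers is an idea of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}; see \cite{ABC} for a recent unforced construction of this type. In those works the layers are present in the data or in the force, while here the flow creates them. To confine the walls we use the first order formulation of one-dimensional alignment dynamics from \cite{HKPZ,LT}.

A word on notation. We write $\langle y\rangle=(1+y^2)^{1/2}$, and fix an even cut-off $\chi_0$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a radial kernel, we set
\[
\psi^\flat(z)=\int_\R\psi(z,\zeta)d\zeta,\qquad \Var\psi=\int_0^\infty|(z\psi^\flat(z))'|dz.
\]
The constants $C_0,C_1,L,M,\ell_1,s_0,c_1$ below depend only on $\psi_0$, and are fixed in this order. After that, we choose
\begin{equation}\label{order}
\lambda,~~\delta_0,~~\tau,~~\kappa,~~e,~~e_0,~~T_0,
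\end{equation}
each sufficiently small in terms of all the preceding ones. The letters $c,C$ denote constants independent of (\ref{order}), while $c_\lambda,C_\lambda$ may depend on $\lambda,\delta_0,\tau$. No constant depends on the index $k$ of the layer.

\section{Preliminaries}

\subsection{Local existence}

\begin{proposition}\label{prop-lwp}
Let $\psi\ge0$ be radial, with $\Var\psi+\int|x|\psi dx<\infty$, and let $\rho_0-1,u_0\in H^\infty$, $\min\rho_0>0$. Then (\ref{e1})-(\ref{e2}) has a unique maximal solution with $\rho-1,u\in H^\infty$. If its lifespan is finite, then $\|u\|_{H^5}+\|\rho-1\|_{H^4}$ is unbounded. Suppose that it exists on $[0,T]$, that the kernels $\psi_n$ satisfy the same bounds uniformly, and that $\|\psi_n-\psi\|_{L^1}\to0$. Then the solutions for $\psi_n$ converge to it in $C([0,T];H^s)$ for all $s$.
\end{proposition}

\begin{proof}
The symbol of $\cL$ is $\mathsf L(\eta)=2\int_0^\infty(1-\cos|\eta|z)\psi^\flat(z)dz$, so that $|\nabla\mathsf L|\le C\langle\eta\rangle^{-1}$. The right side of (\ref{e2}) is $\mathcal A=u\cL\rho-\cL(\rho u)$. For $|\gamma|\le n+1$, the expression $\partial^\gamma\mathcal A+\rho\cL\partial^\gamma u$ is bilinear in $(u,\rho-1)$, with the symbol
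\[
(i\eta+i\zeta)^\gamma(\mathsf L(\zeta)-\mathsf L(\eta+\zeta))+(i\eta)^\gamma\mathsf L(\eta).
\]
Considering the cases $|\zeta|\le|\eta|/2$, $|\eta|\le|\zeta|/2$ and the remaining one, we bound it by
\[
C\langle\eta\rangle^{n+1}\langle\zeta\rangle+C\langle\eta\rangle^2\langle\zeta\rangle^n.
\]
In addition, $2\int\rho g\cL g\ge\int g^2\cL\rho$. Hence $N_n=\|u\|_{H^{n+1}}+\|\rho-1\|_{H^n}$ obeys $N_n'\le C_n(1+N_4)N_n$ for $n\ge4$. The same computation bounds the growth of the difference of two solutions in $H^1\times L^2$, with an extra source $C\|\psi_n-\psi\|_{L^1}$ if the kernels differ. The claims follow by the usual mollification and interpolation.
\end{proof}

Under (i) and (ii), the function
\[
z\psi_0^\flat(z)=\int_\R m(z\sqrt{1+t^2})\frac{dt}{1+t^2}
\]
has bounded variation, $\psi_0^\flat$ is non-increasing in $|z|$, and $z^2|(\psi_0^\flat)'(z)|\le C$.

\subsection{A reformulation for flows with swirl}

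We will take $\rho=\rho(t,r)$ and $u=Ue^{i\vartheta}$, with $U=v(t,r)+iw(t,r)$, in polar coordinates. This form is preserved by uniqueness. We will have $|u_0|\le2$, hence $|u|\le2$ by the maximum principle. For the short times we consider, the mass of every unit disc is then bounded. The measure $d\mu=\rho rdr$, which we restrict to the particles starting in $\{r<2\}$, is transported by $v$.

Replace $\psi_0$ by $\psi_0\chi_0(16|x|)$, keeping the same name. For $|r-1|\le1/4$, equation (\ref{e2}) becomes
\begin{equation}\label{radial}
D_tU=-\frac{iwU}{r}+\int\frac{\psi^\flat(r-r')}{\sqrt{rr'}}(U(r')-U(r))d\mu(r')+b(t,r)-\nu(t,r)U,
\end{equation}
where $D_t=\partial_t+v\partial_r$, and $b,\nu$ are bounded and Lipschitz in $r$, uniformly for all kernels used below. Indeed, the tail that we removed contributes only to $b$ and $\nu$. In the rest, the substitution $\zeta=2\sqrt{rr'}\sin(\vartheta/2)$ gives $|x-x'|^2=z^2+\zeta^2$, with $z=r-r'$. The angular integrals of $\psi$ and $\psi\cos\vartheta$ are then $\psi^\flat(z)/\sqrt{rr'}$ plus a remainder
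\[
\int\psi(z,\zeta)\zeta^2\omega(r,r',\zeta)d\zeta,
\]
with a smooth $\omega$. We have $\zeta\partial_z\psi=z\partial_\zeta\psi$. Integrating by parts, we see that the remainder and its $r$-derivative are bounded by $C|z|\psi^\flat+C\int\psi\zeta^2d\zeta\le C$. It also goes into $b$ and $\nu$.

\subsection{A model flow}

\begin{lemma}\label{lem-F}
There is a smooth $\Phi>0$, with $|\Phi^{(n)}(s)|\le C_n\langle s\rangle^{-2-n}$, such that
\[
F(a)=\int\Phi(s)\big(\log|s|-\log|a-s|\big)ds
\]
has the following properties. It is odd on $[-3,3]$, $F'=-2$ on $[-1,1]$, $F''>0$ on $(1,3]$, and $\inf_{|a|\ge2}F'>-2$. For some $a_1<-3$, we have $F'>0$ on $(-\infty,a_1)$ and $F'<0$ on $(a_1,\infty)$.
\end{lemma}

\begin{proof}
The density $1/(\pi(1+s^2))$ gives $F_0'(a)=-a/(1+a^2)$, with a non-degenerate minimum at $a=1$. For a small $\eta$, modify $F_0'$ in $|a-1|<\eta$, without changing its integral, as follows. It equals $-1/2-\eta^2$ for $|a-1|\le\eta/12$, and is larger elsewhere. On $|a-1|\le\eta/4$ it is even about $1$, with a positive derivative for $\eta/12<a-1\le\eta/4$. This can be done by adding $\chi'$, with $\chi\in C_c^\infty$ and $|\chi''|\le C\eta$. The density changes by a multiple of the Hilbert transform of $\chi'$, which is $O(\eta^2\langle s\rangle^{-2})$, so it stays positive. It remains to translate and rescale.
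\end{proof}

As $F\to-\infty$ at infinity, $F$ has a zero $a_0<a_1$, and $F'(a_0)>0$. We call $(\alpha,\beta)$ admissible if $\lambda/C_0\le\alpha\le C_0\lambda$ and $|\beta|\le C_0\lambda^2$. The system $D_tv=w$, $D_tw=0$ has the Lagrangian solution
\begin{equation}\label{model}
\bar w=\beta a+F(a),\quad\bar v=\alpha a+t\bar w,\quad X=a+\alpha at+\frac{t^2}{2}\bar w,\quad\bar\rho=\frac1J,\quad J=\partial_aX.
\end{equation}
The labels $|a|\le1$, which we call the core, collapse onto $y=0$ at a time $t_c=1+O(\lambda)$. We use the times
\[
\tin=t_c-\tau,\qquad\bar t=t_c+s_0,\qquad\tfin=t_c+3s_0.
\]
We also regard $\bar\rho,\bar v,\bar w$ as functions of $(t,y)$, $y=X(t,a)$. For $t\ge t_c$ we use the labels with $aX>0$. This is legitimate for small $s_0$, since $J\ge c$ for $|a|\ge2$, and
\begin{equation}\label{J}
aJ=X+\frac{t^2}2\big(aF'(a)-F(a)\big),\qquad aF'-F>0~\hbox{ on $(1,3]$}.
\end{equation}

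Let $a_*=a_0+O(\lambda)$ be the label with $\bar v(\bar t,a_*)=0$, and $h=h(\alpha,\beta)=-X(\bar t,a_*)$. Then $h=|a_0|+O(\lambda)$, and
\begin{equation}\label{target}
X(t,a_*)=-h+\frac{A_*}2(t-\bar t)^2,\qquad A_*=\bar w(a_*)=\frac{\alpha|a_*|}{\bar t}\in[c\lambda,C\lambda].
\end{equation}
Near this particle, $\bar v_y$, $\bar w_y$ and $1-\bar\rho$ are positive, and $\bar\rho\ge c$. We fix $C_0$, depending only on $F$, so that $\bar v_y$ and $\bar w_y$ lie in $[2/C_0,C_0/2]$ there.

Up to errors that vanish with $s_0$, the velocity $\bar v$ equals $\mp2$ just outside the core. It is zero at $y=-h$, less than $F(3)<-2$ at $y=h$, and takes two different negative values at $y=-2h$ and $y=-3h$. Thus, we may fix a small $\ell_1$ so that for $\tin\le t\le\tfin$, outside the core,
\begin{equation}\label{transv}
|\bar v(y)-\bar v(y')|\ge c\quad\hbox{if $\min(|y|,|y+2h|)\le\ell_1$ and $\big||y-y'|-h\big|\le2\ell_1$}.
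\end{equation}

\subsection{The perturbation of the influence kernel}

Set
\[
T_k=\lambda^kT_0,\qquad\xi_k=T_k^{20},\qquad l_0=T_0^{20},\qquad l_{k+1}=\xi_kl_k,
\]
and note that $\log(1/l_k)\le C\log^2(1/T_k)$. The $k$-th annulus depends on three parameters
\[
(h_k,\varrho_k,\gamma_k)\in\mathcal B_k=[|a_0|-1,|a_0|+1]\times[T_k,1]\times[C_1^{-1},C_1],
\]
and is given by
\[
\phi_k(x)=\frac{\gamma_k\lambda^{-5/2}}{\varrho_kT_kl_k^2}\,\Phi_k\Big(\frac{|x|/l_k-h_k}{\xi_k}\Big),\qquad\Phi_k(s)=\Phi(s)\chi_0(\xi_k^{1/4}s).
\]
We put $\phi=\sum_{k\ge0}\phi_k$. With $b=(h_k-|z|)/\xi_k$ and $R=h_k+\xi_ks$, we have
\begin{equation}\label{marg}
\phi_k^\flat(l_kz)=\frac{\gamma_k\lambda^{-5/2}\sqrt{\xi_k}}{\varrho_kT_kl_k}\int\Phi_k(s)(s+b)_+^{-1/2}\frac{2R}{\sqrt{R+|z|}}ds.
\end{equation}
The $n$-th derivative in $z$ of this integral is at most $C\xi_k^{-n}\langle b\rangle^{-1/2-n}$, for $n\le2$. Therefore
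\begin{equation}\label{small}
\|\phi_k\|_{L^1}+l_k\sup\phi_k^\flat+\int|z(\phi_k^\flat)'(z)|dz\le C_\lambda T_k^8.
\end{equation}
As $\phi_k\le C_\lambda T_k^{-2}l_k^{-2}$, the bounds (\ref{phi-bounds}) hold when $T_0$ is small. Proposition~\ref{prop-lwp} applies uniformly in the parameters.

The function $\cP(b)=\int\Phi(s)(s+b)_+^{-1/2}ds$ is related to $F$ by
\begin{equation}\label{abel}
\int_\R\cP'(y+u^2)du=-F'(-y).
\end{equation}
This is because $\int_{-N}^N(c+u^2)_+^{-1/2}du=\log(4N^2)-\log|c|+O(|c|N^{-2})$, for either sign of $c$.

\section{The inductive step}

\subsection{The statement}

The $k$-th layer is specified by a time $\theta_k$, a fluid particle $\mathfrak p_k$, a number $\rho_k\in[T_k,1]$, and an admissible pair $(\alpha,\beta)$. Throughout this section,
\[
\eps=T_k,\qquad\xi=\xi_k=\eps^{20},\qquad\delta=\xi^{3/4},\qquad\sigma=(-1)^k,
\]
and $o(1)$ stands for a quantity bounded by $C_\lambda\eps^{1/4}$. We assume that the solution is smooth on the time interval $[\theta_k,\theta_k+T_k(\tfin-\tin)]$.

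We first choose a moving frame. Call the kernels $\psi_0^\flat(z)(1-\chi_0(z/l_k))$ and $\phi_j^\flat$, $j<k$, the far kernels. Let $(r_c,U_c)$ be a test particle that starts as $\mathfrak p_k$ at the time $\theta_k$, and obeys $\dot r_c=v_c$ and (\ref{radial}) with the far kernels only. Let $g=2w_c/r_c$ at the time $\theta_k$. We write the time as $\theta_k+T_k(t-\tin)$, set $r=r_c+\sigma l_ky$, and replace $v,w,\mu$ by
\[
\frac{\sigma T_k}{l_k}(v-v_c),\qquad\frac{\sigma gT_k^2}{l_k}(w-w_c),\qquad\frac{\mu}{\rho_kl_k},
\]
keeping their names. From now on, $\rho$ is the density of $\mu$ with respect to $dy$. Then (\ref{radial}) reads
\begin{equation}\label{norm}
\begin{gathered}
D_tv=w+\cC v+R_v,\qquad D_tw=\cC w+R_w,\\
\cC f(y)=\int\frac{K(y-y')}{\sqrt{rr'}}(f(y')-f(y))d\mu(y').
\end{gathered}
\end{equation}
Here, $K=\Ks+\sum_{j\ge k}K_j$, with
\[
\Ks(z)=\eps\rho_kl_k\psi_0^\flat(l_kz)\chi_0(z),\qquad K_j(z)=\eps\rho_kl_k\phi_j^\flat(l_kz).
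\]
The terms $R_v,R_w$ collect the differences between the particle and the frame in all the other terms of (\ref{radial}). The kernel $\Ks$ is non-increasing in $|z|$, and
\begin{equation}\label{Kbounds}
|z|K+z^2|\Ks'|+\int|(z\Ks)'|dz\le C\eps,\qquad\cM(z):=\int_z^\infty K\le C\eps\Big(1+\log_+\frac1z\Big).
\end{equation}
If $\varrho_k=\rho_k$ and $h_k=h$, then (\ref{marg}) gives
\begin{equation}\label{Kk}
|K_k^{(n)}(z)|\le C\lambda^{-5/2}\xi\big(\xi+\big||z|-h\big|\big)^{-1/2-n},\qquad n\le2.
\end{equation}

We say that \emph{the $k$-th layer is in place} if the following conditions hold, the first three at $t=\tin$.

\smallskip
(A1) On $[-L,L]$, we have $|\rho-\bar\rho|+|v_y-\bar v_y|+|w_y-\bar w_y|\le\kappa$.

(A2) On every interval of length $\eps^{1/2}$ in $[-L,L]$, we have $\osc\log\rho\le(2-2^{-k})e$ and $\osc v_y+\osc w_y\le e$. If the interval lies in $[a_0-1,a_0+1]$, then $\osc v_y+\osc w_y\le e_k:=2^{-k}e_0$.

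(A3) We have $|v|+|w|\le M\langle y\rangle$ everywhere, and $\mu([-R,R])\le\eps^{-1/10}R$ for $R\ge1$. In addition, $|r_c-1|+|w_c-1|\le\sum_{j<k}T_j^{1/2}$.

(A4) For $j<k$ and $\tin\le t\le\tfin$, we have, in the original variables,
\[
\int|(\phi_j^\flat)'(r-r')|d\mu(r')\le\frac{T_j}{l_j},
\]
whenever $r$ is within distance $\lambda^4l_j+\sqrt{l_jl_k}$ of $\mathfrak p_k$.

\begin{proposition}\label{prop-step}
Suppose that the $k$-th layer is in place, $h_k=h(\alpha,\beta)$ and $\varrho_k=\rho_k$. Then the solution determines a number $\Gamma_k\in[C_1^{-1},C_1]$ with the following property. If $\gamma_k=1/\Gamma_k$, then the $(k+1)$-st layer is in place, and its time interval is contained in that of the $k$-th layer. This holds for all values of the parameters of $\phi_j$, $j>k$. The number $\Gamma_k$ and the data of the new layer depend continuously on the solution, the kernel and the data of the $k$-th layer.
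\end{proposition}

The rest of this section contains the proof. We label the particles in $[-L,L]$ by $a$, so that $y(\tin,a)=X(\tin,a)$. By (A1), $d\mu=(1+O(\kappa))da$. We take $L\ge20|a_0|$.

\subsection{Pointwise bounds on the velocity}

The next lemma needs no upper bound on the density. This is where we use that the kernel is mild: by (\ref{Kbounds}),
\begin{equation}\label{touch}
\hbox{if $f(y')-f(y)\le\Lambda|y'-y|$ for all $y'$, then }~\cC f(y)\le C\eps\Lambda\,\mu([y-2h,y+2h]).
\end{equation}

\begin{lemma}\label{lem-C0}
For $\tin\le t\le\tfin$, we have $|v|,|w|\le2M\langle y\rangle$, and $\mu([-R,R])\le2\eps^{-1/10}R$ for $R\ge1$. For $|y|\le L$ and $f=v,w$, we have
\begin{equation}\label{R}
|R_f|\le\eps^{3/4},\qquad|\partial_yR_f|\le\eps^{3/4}(1+|v_y|+|w_y|).
\end{equation}
Moreover,
\begin{equation}\label{close}
|v-\bar v|+|w-\bar w|\le C\kappa\quad\hbox{for $1\le|y|\le L/4$}.
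\end{equation}
\end{lemma}

\begin{proof}
Let $n'=2n^2+Cn$, with $n(\tin)=3M/2$, so that $n\le2M$ if $s_0$ is small. We show that $|v|,|w|<n\langle y\rangle$. As long as this holds, the particles move slowly enough for the bound on $\mu$ to follow from (A3), and $\mathfrak p_k$ stays in $[-1,1]$. The claim is clear where $|r-1|\ge1/4$, as $|u|\le2$.

Suppose that $f=n\langle y\rangle$ at some point for the first time, with $f$ one of $\pm v,\pm w$. Then $f(y')-f(y)\le n|y'-y|$. Put $R=2\langle y\rangle$, and compare the interactions felt by $y$ and by the frame. They are of three kinds.

First, there are the interactions through $\psi_0$ with the matter in $[-R,R]$, through $\phi_j$ with $j\ge k$, and through those $\phi_j$, $j<k$, for which $\lambda^4l_j\le4Rl_k$. As in (\ref{touch}), they contribute at most $C_\lambda\eps n\,\mu([-C_\lambda R,C_\lambda R])$ at $y$. They also contribute at most this much, in absolute value, at the frame.

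Second, the matter outside $[-R,R]$ acts through $\psi_0$ on both in almost the same way. The difference is at most
\[
C\eps nR\int_{|y'|>R}\frac{d\mu(y')}{|y'|}\le C\eps^{9/10}\log(1/l_k)\,nR.
\]

Third, for the remaining $\phi_j$, $j<k$, assumption (A4) and (\ref{small}) bound the difference by $C_\lambda\eps^{9/10}T_jnR$.

The local terms in (\ref{radial}) contribute $C|w|+O(\eps n\langle y\rangle)$. Altogether, $D_tf\le Cn\langle y\rangle$, while $D_t(n\langle y\rangle)\ge(n'-n^2)\langle y\rangle$. This is a contradiction.

The same estimates for the far kernels alone give (\ref{R}). They also show that $r_c$ and $U_c$ change by $O(\eps^{9/10}\log(1/l_k))$, which justifies replacing the coefficient of $w$ in (\ref{norm}) by $1$.

Let $M_1=2M\langle L\rangle$, a bound for the speeds in $[-L,L]$. To prove (\ref{close}), modify $\bar v,\bar w$ in $|y|<1/4$ to make them Lipschitz. We compare $|v-\bar v|$ and $|w-\bar w|$ with
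\[
\Xi=Ce^{C(t-\tin)}(\kappa+\Theta),\qquad
\Theta=\big(\tfrac12+M_1(t-\tin)-|y|\big)_++\big(|y|-\tfrac L3+M_1(t-\tin)\big)_+.
\]
Contact is impossible if $|y|\le1/4$ or $L/2\le|y|\le L$. At any other first point of contact, we have $D_t\Theta\ge0$, and (\ref{touch}) applies. Hence the difference grows at a rate at most $C\Xi+o(1)$, which is less than $D_t\Xi$ for a suitable constant in the exponent. Finally, $\Theta=0$ for $1\le|y|\le L/4$.
\end{proof}

In particular, the mass in $[-L/2,L/2]$ is at most $C$, by (A1).

\subsection{A gradient estimate away from the walls}

Consider a moving interval $I(t)\subset[-L/4,L/4]$, $\tin\le t\le t'$, of length at least $c_\lambda$, with Lipschitz endpoints. We call it \emph{regular} if:

(I1) inside $I$ and within $c_\lambda$ of an endpoint, the fluid approaches that endpoint with a relative speed at least $c_\lambda$;

(I2) $c_\lambda\le\rho\le C_\lambda$ in $I$;

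(I3) the mass outside $I$ and within distance $d$ of it is at most $C_\lambda d$, for all $d\le\delta/4$.

\noindent Let $s_\pm$ be the distances to the two endpoints, $s=\min(s_+,s_-)$, and
\[
B=\eps^{1/2}\sum_\pm s_\pm^{-3/4}(s_\pm+\delta)^{-1/4}.
\]
By (I1), $\int Bdt=o(1)$ along any particle while it is in $I$.

We treat the annulus $\phi_k$ as a source. For $f=v,w$, let
\[
S_f(t,y)=\int\frac{K_k'(y-y')}{\sqrt{rr'}}(f(y')-f(y))d\mu(y').
\]
Along each particle in $I$, we solve
\begin{equation}\label{PQ}
\dot P=-P^2+Q+S_v,\qquad\dot Q=-PQ+S_w,
\end{equation}
starting from the averages of $v_y$ and $w_y$ over centered intervals of length $\eps^{1/2}$. We also solve
\begin{equation}\label{major}
\dot m_P=(2|P|+1)m_P+m_Q,\qquad\dot m_Q=(|P|+1)m_Q+|Q|m_P,
\end{equation}
starting from the bound, $e$ or $e_k$, that (A2) gives on $I(\tin)$. Without the sources, (\ref{PQ}) is the system satisfied by $(\bar v_y,\bar w_y)$.

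\begin{lemma}\label{lem-grad}
If $I$ is regular and $|P|+|Q|\le C_\lambda$ in $I$, then
\begin{equation}\label{grad}
|v_y-P|\le m_P+C_\lambda B,\qquad|w_y-Q|\le m_Q+C_\lambda B\qquad\hbox{in $I$.}
\end{equation}
Moreover, $|\cC v|+|\cC w|$ is $o(1)$ where $s\ge c_\lambda$, and its time integral along any particle in $I$ is $o(1)$.
\end{lemma}

\begin{proof}
Let $\tilde B=e^{N(t-\tin)}B$, with a large constant $N=C_\lambda$. We prove (\ref{grad}) with $\tilde B$ in place of $C_\lambda B$. It holds strictly at $\tin$ and near the endpoints. Consider the first time of equality, say $f_y=H$ at a point $y$, where $H=P+m_P+\tilde B$ if $f=v$, and $H=Q+m_Q+\tilde B$ if $f=w$. The opposite sign is symmetric.

Up to this time, $v$ and $w$ are H\"older continuous in $I$ with the exponent $1/4$, and the flow is bi-Lipschitz by (I2). Using (\ref{Kk}), we see that $S_f$, and hence $P,Q,m_P,m_Q$, have $C^{1/4}$ norms at most $\eps^{-C}$. Also, $m_P,m_Q\le C_\lambda e\le1/4$.

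We bound $\partial_y\cC f-S_f$ from above at $y$. For $y'=y+z$ with $|z|<s/2$, we write
\[
\partial_y\big[\Ks(y-y')(f(y')-f(y))\big]=|z\Ks'(z)|\big(\langle f_y\rangle-f_y(y)\big)-f_y(y)(z\Ks)'(z),
\]
where $\langle\cdot\rangle$ is the average between $y$ and $y'$. At the point of contact,
\[
\langle f_y\rangle-f_y(y)\le\langle H\rangle-H(y)\le\min(C_\lambda,\eps^{-C}|z|^{1/4})+C\tilde B|z|/s.
\]
By (\ref{Kbounds}) and (I2), these $z$ contribute at most $C_\lambda\eps(\log(1/\eps)+\tilde B)$.

For $|z|\ge s/2$, we use (I2), (I3), and the fact that all the other mass is at a distance at least $s+\delta/4$. The contribution of $\Ks$ is at most
\[
C_\lambda\eps\Big(\frac1s+\frac1{(s+\delta)^2}\Big)+C_\lambda\eps(1+\tilde B)\Big(1+|\log s|+\frac1{s+\delta}\Big).
\]

The annulus $K_j$, $j>k$, has a radius $d_j\le C\xi_{j-1}\ll\delta$. If $s\ge4d_j$, then (\ref{small}) bounds its contribution by $C_\lambda T_j^8(1+\tilde B)$. If $s<4d_j$, we use $|K_j'|\le C_\lambda d_j^{-2}T_j^{-12}$, and that the mass within reach is at most $C_\lambda d_j$. This gives
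\[
C_\lambda d_j^{-1}T_j^{-12}+C_\lambda T_j^8(1+\tilde B)\le C_\lambda T_j^3s^{-7/4}+C_\lambda T_j^8(1+\tilde B).
\]
Apart from $S_f$, the annulus $K_k$ contributes $O(\sqrt\xi|f_y|)$.

The same splitting, without the derivative, shows that
\begin{equation}\label{drag}
|\cC f|\le C_\lambda\eps\Big(1+|\log s|+\frac1{s+\delta}\Big).
\end{equation}
This controls the derivative of the factor $1/\sqrt{rr'}$, which is $O(l_k)$.

Since $B/s\ge c\eps^{1/2}(s^{-7/4}+(s+\delta)^{-2})$, all these terms, as well as $\partial_yR_f$, are $o(1)\tilde B/s$. Subtracting (\ref{PQ}) and (\ref{major}) from the differentiated system (\ref{norm}), we get
\[
D_t(f_y-H)\le C_\lambda\tilde B+\tilde B^2+o(1)\frac{\tilde B}s-D_t\tilde B.
\]
Now, $\tilde B^2\le o(1)\tilde B/s$, and (I1) gives $D_t\tilde B\ge(N-C_\lambda)\tilde B+c_\lambda\tilde B/s$. The right side is negative for a large $N$, which is a contradiction. The last claim of the lemma follows from (\ref{drag}) and (I1).
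\end{proof}

\subsection{The formation of a wall}

Let $\delta(t)=\max(\delta_0-c_1(t-\tin),\delta)$. We look for a zone
\[
Z(t)=[Y(t)-\delta(t),Y(t)+\delta(t)]\quad\hbox{such that}\quad\int_{Z(t)}(y-Y(t))d\mu=0.
\]
Let $\mu_Z$ be its mass, and $V,W$ the $\mu$-averages of $v,w$ over $Z$.

\begin{lemma}\label{lem-wall}
Such a zone exists for $\tin\le t\le\tfin$, with $1\le\mu_Z\le3$, $|\dot\mu_Z|+|\dot W|\le C_\lambda$, and
\begin{equation}\label{wall-small}
|Y|+|\dot Y|+|V|+|\dot V|+|W|\le C_\lambda\kappa.
\end{equation}
The density is at most $C_\lambda$ in $[-\ell_1/2,\ell_1/2]\setminus Z$ and in $\{|y+2h|\le\ell_1/2\}$. For $t\ge t_c+s_0/2$, we have $\delta(t)=\delta$, and:

{\rm(a)} $|\dot Y-V|\le C_\lambda\delta$;

{\rm(b)} all of the mass of $Z$, except for at most $C_\lambda\sqrt\delta$, lies within $C_\lambda\xi^{9/8}$ of $Y$;

{\rm(c)} the oscillation of $\dot V$ over any time interval of length $2\xi^{1/5}$ is at most $C_\lambda e$.
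\end{lemma}

\begin{proof}
Let $\ell(t)=\ell_1-(M_1+1)(t-\tin)\ge\ell_1/2$, and consider the three intervals
\[
(-\ell(t),Y-\delta(t)),\qquad(Y+\delta(t),\ell(t)),\qquad(-2h-\ell(t),-2h+\ell(t)).
\]
We argue by continuity. Assume that, up to some time, $Y$ is defined and $|Y|+|\dot Y|\le\sqrt\kappa$. Assume also that for each particle in these intervals, $y,v,w,\rho$ are within $\sqrt\kappa$ of the model values for its label. We will improve $\sqrt\kappa$ to $C_\lambda\kappa$.

\smallskip
\emph{Step 1. Consequences of the assumption.} As $\tau\ll\delta_0$, the zone contains the core, and the labels in the three intervals satisfy $|a|\ge1+c_\lambda$. By (\ref{J}), they have $J\ge c_\lambda$, so (I2) holds. Next to the zone, the velocity is close to $\mp2$. The other four endpoints move faster than any particle. This gives (I1), and also (I3) at those four endpoints.

Below, $\varsigma$ denotes quantities that tend to zero with $s_0$. The labels in $Z$ satisfy $|a|\le1+\varsigma$. Let $\rho_\pm,v_\pm,w_\pm$ be the values at the endpoints of $Z$. The convexity of $X$ on $[1,3]$ gives $X(t,a)-X(t,1)\le(a-1)J(t,a)$, and hence $\delta(t)\rho_\pm\le\varsigma$. Thus the equation for $Y$ is non-degenerate. It has a unique solution near zero at $\tin$, which continues by the implicit function theorem. Mass enters $Z$ at the rates
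\[
j_+=\rho_+(\dot Y+\dot\delta-v_+),\qquad j_-=\rho_-(v_--\dot Y+\dot\delta),
\]
and both lie in $[c_\lambda,C_\lambda]$.

\smallskip
\emph{Step 2. The first order formulation.} Let $\hat y=r_cy+\sigma l_ky^2/2$, so that $\partial_y\hat y=r$, and set
\[
\Pi(y)=\int\operatorname{sgn}(y-y')\cM(|y-y'|)d\mu(y'),\qquad\Psi=D_t\hat y-\Pi.
\]
Then
\[
D_t\Pi=\int K(y-y')(v(y')-v(y))d\mu(y')=r\,\cC v+O(\eps),\qquad D_t\hat y=rv+y\dot r_c,
\]
with $\dot r_c,\ddot r_c=O(\eps)$. Hence $|D_t\Psi|\le C$ for $|y|\le1$, regardless of the density. At the time $\tin$, we have $\Pi=o(1)$. Therefore, for all particles in $Z$,
\begin{equation}\label{Psi}
D_t\hat y=\Psi+\Pi,\qquad|\Psi+2a|\le\varsigma.
\end{equation}

\smallskip
\emph{Step 3. The wall is thin.} Let $E\supset[-1,1]$ be an interval of labels that lies in $Z$ from some time on. Let $\hat y_E$ be the average of $\hat y$ over $E$, and
\[
\mathcal V=\frac12\int_E(\hat y-\hat y_E)^2d\mu,\qquad\mathcal I=\int_E|\hat y-\hat y_E|d\mu.
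\]
As $\hat y$ increases with $a$, we have $\int_E(\hat y-\hat y_E)a\,d\mu\ge c\,\mathcal I$. So, $\Psi$ contributes at most $-c\,\mathcal I$ to $\dot{\mathcal V}$. The part of $\Pi$ due to the labels outside $E$ is non-increasing on $E$, and its contribution is non-positive. The labels in $E$ contribute
\[
\frac12\iint_{E\times E}|\hat y-\hat y'|\cM(|y-y'|)d\mu d\mu'\le C\cM(\xi^3)\mathcal I+C\xi^3.
\]
Since $\cM(\xi^3)=o(1)$ and $\mathcal V\le C\delta(t)\mathcal I$, we obtain
\begin{equation}\label{virial}
\dot{\mathcal V}\le-\frac{c}{\delta(t)}\mathcal V+C\xi^3.
\end{equation}
Take $E=[-1,1]$, for which $\mathcal V(\tin)\le C\tau^2$. If $c_1$ is small, then (\ref{virial}) preserves the bound $\mathcal V\le C(\tau/\delta_0)^2\delta(t)^2$. The center of mass of the core is within $\varsigma\delta(t)$ of $Y$. By monotonicity in $a$, we conclude that
\begin{equation}\label{half}
|y(t,\pm1/2)-Y(t)|\le\delta(t)/16.
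\end{equation}

\smallskip
\emph{Step 4. Nothing leaves the wall.} We prove (I3) at the right endpoint of $Z$; the left one is symmetric. For a label $a\ge1/2$ in $Z$, let $t_a\ge\tin$ be the time when it entered $Z$, and let $d(t,a)=y(t,a)-Y(t)$. We claim that
\begin{equation}\label{barrier}
d(t,a)\le\bar d(t,a):=\max\Big\{d(t_a,a)-2c_1(t-t_a),~\frac{a\,\delta(t)}4\Big\}.
\end{equation}
The bounds on $\rho(\tin)$ and on $j_+$ give $\partial_a\bar d\ge c_\lambda\delta$. Suppose that $d-\bar d$ has a positive maximum at $a$. Then $a>1/2$, by (\ref{half}). We have $d(a)-d(a')\ge c_\lambda\delta(a-a')$ for $1/2\le a'\le a$, and $d(a)-d(a')\ge\delta/16$ for all particles further to the left. The particles on the right contribute negatively to $\Pi$. Hence $\Pi\le C_\lambda\eps\log(1/\delta)$ at $a$. Now (\ref{Psi}) gives $\dot d\le-1/2$, while $\partial_t\bar d\ge-2c_1$. The maximum thus decreases whenever it is positive, which proves (\ref{barrier}).

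Suppose that a particle in $Z$ is within $d_0\le\delta/4$ of the right endpoint. Then (\ref{barrier}) forces
\[
\big(\delta(t_a)-d(t_a,a)\big)+c_1(t-t_a)\le d_0.
\]
Such particles have a total mass at most $C_\lambda d_0$. Hence, all three intervals are regular.

\smallskip
\emph{Step 5. The flow outside the wall.} Take a particle $a$ in one of the three intervals, and any other particle $a'$. If their distance differs from $h$ by more than $\ell_1$ at all times, then $|K_k'|\le C_\lambda\xi$. Otherwise, it stays within $2\ell_1$ of $h$. By (\ref{transv}) and (\ref{close}), it then changes monotonically, with a speed at least $c$. In both cases, (\ref{Kk}) gives $\int|K_k'|dt\le C_\lambda\sqrt\xi$. Integrating in $a'$, we get
\[
\int(|S_v|+|S_w|)dt\le C_\lambda\sqrt\xi.
\]
Therefore, $(P,Q)$ stays within $C_\lambda\kappa$ of $(\bar v_y,\bar w_y)$, and Lemma~\ref{lem-grad} applies. We integrate (\ref{norm}) and $D_t\log\rho=-v_y$ along the particles. This shows that $y,v,w,\rho$ are within $C_\lambda\kappa$ of the model values.

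\smallskip
\emph{Step 6. The motion of the wall.} The interactions inside $Z$ cancel, by the symmetry of the kernel. By (I2) and (I3), those between $Z$ and its complement add up to $O(C_\lambda\eps\log(1/\delta))$. Hence
\begin{equation}\label{wall-ode}
\begin{aligned}
&\mu_Z(\dot Y-V)=\delta(t)(j_+-j_-),\qquad\dot\mu_Z=j_++j_-,\\
&\mu_Z\dot V=\mu_ZW+\sum_\pm j_\pm(v_\pm-V)+o(1),\qquad\mu_Z\dot W=\sum_\pm j_\pm(w_\pm-W)+o(1).
\end{aligned}
\end{equation}
Near the origin, $\bar\rho$ is even and $\bar v,\bar w$ are odd. By Step 5, the quantities $\rho_+-\rho_-$, $v_++v_-$ and $w_++w_-$ are at most $C_\lambda(\kappa+|Y|)$. As $\delta(t)\rho_\pm\le\varsigma$, the first equation gives $|\dot Y|\le C|V|+C_\lambda(\kappa+|Y|)$. Gr\"onwall's lemma now yields (\ref{wall-small}), and closes the continuity argument.

Part (a) is the first equation in (\ref{wall-ode}). For (b), apply (\ref{virial}) to the set $E$ of the labels that are in $Z$ at the time $t-\sqrt\delta$. At the time $t$, it gives $\mathcal V\le C\xi^3\delta$. The rest of $Z$ has a mass at most $C_\lambda\sqrt\delta$, so the center of mass of $E$ is within $C_\lambda\delta^{3/2}=C_\lambda\xi^{9/8}$ of $Y$. Chebyshev's inequality gives (b).

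For (c), note that the labels entering $Z$ during a time $2\xi^{1/5}$ differ by $C_\lambda\xi^{1/5}\ll\eps^{1/2}$. Their initial densities differ by a factor $1+O(e)$, by (A2). By (\ref{grad}), $\int v_ydt=\int Pdt+O(C_\lambda e)$. Up to $o(1)$, the function $P$ is Lipschitz in the label, with a constant $C_\lambda\eps^{-1/2}$. Thus $\rho_\pm$ oscillate by at most $C_\lambda e$. The oscillations of $v_\pm$, $\mu_Z$, $V$, $\dot Y$ and $W$ are $o(1)$, and (c) follows from (\ref{wall-ode}).
\end{proof}

\subsection{The imprint of the wall}

We now turn to the interval
\[
I_*(t)=\{y:~|y-X(t,a_*)|<\ell_0\},\qquad\ell_0=c\lambda s_0^2,
\]
with a small $c$. Since $\bar v_y\ge c$ there, (\ref{close}) shows that the fluid leaves $I_*$ at both ends and does not come back. This gives (I1) and (I3).

We again argue by continuity. Assume that $|P|,|Q|,\rho,\rho^{-1}\le\Lambda$ in $I_*$ up to some time, with a large $\Lambda=C_\lambda$. Then Lemma~\ref{lem-grad} applies, and $v,w$ are Lipschitz in the middle half of $I_*$. The bounds on $P$, $Q$ and $\rho$ that we recover below do not depend on $\Lambda$, once $\kappa$ and the later constants in (\ref{order}) are small. If the assumption holds only on a part of a time interval mentioned below, the estimates are meant on that part, and the function $G$ is extended affinely.

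Consider the relative velocity at the distance $h$ from the wall,
\[
G(t)=v(t,Y(t)-h)-V(t).
\]
By (\ref{target}), (\ref{close}) and (\ref{wall-small}), $G=A_*(t-\bar t)(1+O(s_0))+O(C_\lambda\kappa)$. For $|t-\bar t|\le\sqrt\kappa$, the point $Y-h$ is in the middle half of $I_*$, and
\begin{equation}\label{Gprime}
G'=w+(\dot Y-v)v_y-\dot V+o(1)=A_*+O(C_\lambda\sqrt\kappa).
\end{equation}
So, $G$ has a unique zero $t_*=\bar t+O(C_\lambda\kappa)$. Let $\mathfrak p_{k+1}$ be the particle located at $Y(t_*)-h$ at the time $t_*$, and define
\[
\mathcal T=\{|t-t_*|\le\xi^{1/5}\},\qquad A=\xi^{-1/5}G(t_*+\xi^{1/5}).
\]
By (\ref{Gprime}) and part (c) of Lemma~\ref{lem-wall}, we have $G'=A(1+O(C_\lambda e))$ on $\mathcal T$. Evaluating at the time $t_*$ and at the particle $\mathfrak p_{k+1}$, we set
\[
\Gamma_k=\frac{2\mu_Z(w-W)\sqrt h}{r\sqrt{\lambda A}}.
\]
Both $A$ and $w-W$ are close to $A_*$. Hence $\Gamma_k\in[C_1^{-1},C_1]$, with $C_1$ depending only on $F$.

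For a particle in $I_*$, let $z(t)=y(t)-Y(t)+h$ and $a'=-z(t_*)/\xi$. This will be its new label. We put $|a'|=\infty$ for the particles that leave $I_*$ before $t_*$.

\begin{lemma}\label{lem-kick}
Along every particle in $I_*$, we have
\begin{equation}\label{kick1}
\int|S_v|dt+\int_{t\notin\mathcal T}|S_w|dt=o(1),\qquad\int_{\mathcal T}|S_w|dt\le C\lambda^{-2}\langle a'\rangle^{-1/2}+o(1).
\end{equation}
For $|a'|\le2L$, the function $\mathcal S(a')=\int_{\mathcal T}S_wdt$ satisfies
\begin{equation}\label{kick2}
\mathcal S(a')=\gamma_k\Gamma_k\lambda^{-2}F'(a')+O(C_\lambda e),\qquad|\mathcal S(a')-\mathcal S(a'')|\le C_\lambda|a'-a''|+o(1).
\end{equation}
The constant $C$ in (\ref{kick1}) does not depend on $L$.
\end{lemma}

\begin{proof}
Seen from $y\in I_*$, the kernel $K_k'$ is larger than $C_\lambda\xi$ only near the points $y\pm h$. There, the density is bounded outside $Z$, by Lemma~\ref{lem-wall}. So, the matter outside $Z$ contributes $O(C_\lambda\sqrt\xi)$ to $S_f$. For $t\le t_c+s_0/2$, (\ref{target}) shows that $y+h$ is at a distance at least $c\lambda s_0^2$ from $Z$, and $Z$ contributes $O(C_\lambda\xi)$. For later times, its contribution is at most $C_\lambda\bar k(z)$, where
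\[
k(z)=\xi(\xi+|z|)^{-3/2},\qquad\bar k(z)=\sup_{|z'-z|\le\delta}k(z').
\]
For $|t-\bar t|\le\sqrt\kappa$ and a particle in the middle half of $I_*$, part (a) of Lemma~\ref{lem-wall} gives
\begin{equation}\label{zdot}
\dot z=G(t)+O(C_\lambda(\delta+|z|)).
\end{equation}

Let $t\notin\mathcal T$. If $|z|\ge\xi^{1/2}$, then $\bar k\le C\xi^{1/4}$. If $|z|\le\xi^{1/2}$, then $\dot z$ has the sign of $t-t_*$, and $|\dot z|\ge c_\lambda\xi^{1/5}$. This follows from (\ref{zdot}) when $|t-\bar t|\le\sqrt\kappa$, and from (\ref{close}) otherwise. The strip $|z|\le\xi^{1/2}$ is thus crossed at most twice. Since $\int\bar kdz\le C\xi^{1/4}$, these times contribute at most $C_\lambda\xi^{1/20}=o(1)$.

On $\mathcal T$, only the middle half of $I_*$ matters. With $u=(t-t_*)\sqrt{A/(2\xi)}$, we get from (\ref{zdot})
\begin{equation}\label{zsol}
z/\xi=-(1+o(1))a'+(1+O(C_\lambda e))u^2+o(1)|u|.
\end{equation}
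It follows that
\begin{equation}\label{kint}
\int_{\mathcal T}k(z)dt\le C\lambda^{-1/2}\langle a'\rangle^{-1/2}.
\end{equation}
For $a'\le1$, this is immediate. For $a'>1$, we also use that $|\dot z|\ge c\sqrt{\lambda\xi a'}$ where $|z|\le\xi a'/2$. Similarly, the time spent in $|z|\le2\delta$ is at most $C_\lambda\sqrt\delta$.

By part (b) of Lemma~\ref{lem-wall} and (\ref{Kk}), the contribution of $Z$ to $S_w$ is
\[
\frac{\mu_Z}r(W-w)K_k'(z-h)+O\big(C_\lambda\xi^{1/8}k(z)+C_\lambda\sqrt\delta\,\bar k(z)\big).
\]
The same formula holds for $S_v$, with $V-v$ in place of $W-w$. The time integral of the error is at most $C_\lambda(\xi^{1/8}+\delta\xi^{-1/2})=o(1)$. On $\mathcal T$, we have $|V-v|\le C_\lambda(\xi^{1/5}+|z|)$ and $|W-w|\le C\lambda$. Together with (\ref{Kk}) and (\ref{kint}), this proves (\ref{kick1}).

Finally, let $|a'|\le2L$. By (\ref{marg}), we may replace $K_k'(z-h)$ by
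\[
\gamma_k\lambda^{-5/2}\sqrt{2h/\xi}\,\cP'(z/\xi),
\]
and freeze $\mu_Z(W-w)/r$ at its value for $\mathfrak p_{k+1}$ at the time $t_*$. The total error is $o(1)$. We insert (\ref{zsol}), and use $|\cP''(b)|\le C\langle b\rangle^{-5/2}$. This gives
\[
\mathcal S(a')=-\gamma_k\Gamma_k\lambda^{-2}\int_\R\cP'(-a'+u^2)du+O(C_\lambda e).
\]
By (\ref{abel}), this is the first claim in (\ref{kick2}). For two such particles, the values of $z/\xi$ differ by $(1+o(1))|a'-a''|$ on $\mathcal T$. The bound on $\cP''$ then gives the second claim.
\end{proof}

Until $\mathcal T$ begins, $(P,Q)$ follows the model up to $O(\kappa)$. During $\mathcal T$, the function $P$ changes by $o(1)$, and $Q$ changes by at most $C\lambda^{-2}$. This closes the continuity argument up to the end of $\mathcal T$, for any value of $\gamma_k$. In particular, $\Gamma_k$ is well defined.

\subsection{The end of the proof of Proposition~\ref{prop-step}}

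Assume now that $\gamma_k\Gamma_k=1$. At the particle $\mathfrak p_{k+1}$, set
\[
\alpha'=\lambda v_y(t_*),\qquad\beta'=\lambda^2w_y(t_*-\xi^{1/5}),\qquad\rho_{k+1}=\rho_k\,\rho(t_*).
\]
The pair $(\alpha',\beta')$ is admissible by the choice of $C_0$, and $\lambda\rho_k\le\rho_{k+1}\le\rho_k$. Primes will refer to the model (\ref{model}) with these parameters, and to the variables of the new layer. The new time is $t'=(t-t_*)/\lambda$, and $\theta_{k+1}$ corresponds to $t'=\tin'$. The new space variable is the distance from $\mathfrak p_{k+1}$ in units of $\xi$, with the orientation reversed. The new gradients are $\lambda v_y$ and $(1+o(1))\lambda^2w_y$. As $\lambda\ll s_0$, the new time interval lies inside the old one.

\subsubsection*{The proof of (A1)}

For $|a'|\le2L$, the particles start in an interval much shorter than $\eps^{1/2}$. By Lemma~\ref{lem-kick}, at the end of $\mathcal T$ we have
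\[
\lambda P=\alpha'+O(C_\lambda e),\qquad\lambda^2Q=\beta'+F'(a')+O(C_\lambda e).
\]
By (A2), the new density is $1+O(C_\lambda e)$. These are the values in the new model at $t'=0$. After that, the sources in (\ref{PQ}) are negligible, and $J'\ge c\tau$ for $t'\le\tin'$. So, $(\lambda P,\lambda^2Q)$ follows the new model up to $O(C_\lambda e)$.

For $|a'|\ge L$, we have $\lambda^2\int|S_w|dt\le1/10$ by (\ref{kick1}), if $L$ is large. For these particles, $|\lambda P|,|\lambda^2Q|\le1/2$, and the new density stays below $C$. This closes the continuity argument in $I_*$ up to $t'=\tin'$. Lemma~\ref{lem-grad} now gives (A1), since $C_\lambda e\le\kappa$.

\subsubsection*{The proof of (A2)}

Take an interval of length $T_{k+1}^{1/2}$ in the new variable. By the second claim in (\ref{kick2}), the oscillations of $P$ and $Q$ over the corresponding particles are $o(1)$ after $\mathcal T$, and so is that of $\int Pdt$. By (\ref{grad}), it remains to bound $m_P$ and $m_Q$. They start from $e_k$, because $I_*(\tin)$ lies well inside $[a_0-1,a_0+1]$. They are at most $Ce_k$ at the end of $\mathcal T$, and at most $C_\lambda e_k$ afterwards. As $e_0\ll e$, the new gradients oscillate by less than $e$. The oscillation of $\log\rho$ increases by at most $C_\lambda e_k+o(1)\le2^{-k-1}e$.

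The particles that end up in $[a_0-1,a_0+1]$ are far from the new core. For them, $|P|\le C/\lambda$ and $|Q|\le C/\lambda^2$, during a time at most $2\lambda$. Then (\ref{major}) gives $m_P+\lambda m_Q\le Ce_k$, with $C$ independent of $\lambda$. The new gradients thus oscillate by at most
\[
C\lambda e_k+o(1)\le e_{k+1}.
\]
Here, we used that $C_\lambda T_k^{1/4}\le e_k/4$ for all $k$, when $\lambda$ and then $T_0$ are small.

\subsubsection*{The proof of (A3) and (A4)}

In the middle half of $I_*$, the bounds on the velocity and on the mass in (A3) follow from the proof of (A1), with $M$ depending only on $F$ and $L$. Let $y_*$ be the position of $\mathfrak p_{k+1}$. For $|y-y_*|\ge\ell_0/4$, Lemma~\ref{lem-C0} gives
\[
|f(y)-f(y_*)|\le C|y-y_*|,\qquad f=v,w.
\]
In the new variables, this constant is multiplied by $\lambda$ or $\lambda^2$. For $\ell_0/4\le R\le1$, (\ref{close}) shows that the mass within distance $R$ of $y_*$ is at most $CR$. For $R\ge1$, it is at most $C\eps^{-1/10}R$. As $C\le\lambda^{-1/10}$, the bound on the mass follows. The values of $r_c$ and $w_c$ change by less than $T_k^{1/2}$. This proves (A3).

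For $j<k$, (A4) is inherited, because $\mathfrak p_{k+1}$ stays within $Ll_k$ of $\mathfrak p_k$. For $j=k$, (\ref{close}) shows that $\mathfrak p_{k+1}$ stays within $C_\lambda\kappa$ of $X(t,a_*)$ until $\tfin$. In the new time interval, $t-\bar t\ge\lambda/2$. If $y$ is within $2\lambda^4$ of $\mathfrak p_{k+1}$, then by (\ref{target}) the point $y+h$ is at a distance at least $c\lambda^3$ from $Z$. By Lemma~\ref{lem-wall}, the density is bounded near $y\pm h$. Thus $\int|K_k'(y-y')|d\mu(y')\le C_\lambda\sqrt\xi$, which implies (A4).

The curve $Y$ and the time $t_*$ solve non-degenerate equations, and all the other data are given by explicit formulas. Hence, they depend continuously on the solution in $C^1$ and on the kernel.~$\Box$

\section{Finite time blow-up of smooth solutions}

We now prove Theorem~\ref{thm-main}. Let $\theta_0=0$, $(\alpha,\beta)=(\lambda,0)$, and take the normalizing density of the first layer to be $1$. We choose the initial condition so that $\mathfrak p_0$ is at $r=1$, with $U=i$, and so that in the variables of this layer $(\rho,v,w)$ coincides with $(\bar\rho,\bar v,\bar w)(\tin)$ on $[-L,L]$. In the original variables, we interpolate smoothly to $\rho=1$, $U=i$ for $2Ll_0\le|r-1|\le1/4$, and then to $\rho=1$, $U=0$ for $|r-1|\ge1/2$. The density is positive, and $|u_0|\le2$. For a small $T_0$, conditions (A1)-(A3) hold, and (A4) is empty. This initial condition does not depend on the parameters
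\[
\mathbf p=(h_k,\varrho_k,\gamma_k)_{k\ge0}\in\mathcal B=\prod_{k\ge0}\mathcal B_k.
\]
The set $\mathcal B$ is convex and compact in the product topology. By (\ref{small}), the map $\mathbf p\mapsto\phi\in L^1$ is continuous.

Suppose that for every $\mathbf p\in\mathcal B$ the solution is smooth on $[0,T_0]$. By Proposition~\ref{prop-lwp}, it then depends continuously on $\mathbf p$. We define closed sets $E_0=\mathcal B\supset E_1\supset\dots$, such that on $E_k$ the $k$-th layer is in place, with data continuous in $\mathbf p$. Given $E_k$, let $E_k'\subset E_k$ be the closed set where
\begin{equation}\label{fix1}
h_k=h(\alpha_k,\beta_k),\qquad\varrho_k=\rho_k.
\end{equation}
Here, $(\alpha_k,\beta_k)$ and $\rho_k$ are the data of the $k$-th layer. On $E_k'$, Proposition~\ref{prop-step} defines a continuous function $\Gamma_k$. Let $E_{k+1}\subset E_k'$ be the closed set where
\begin{equation}\label{fix2}
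\gamma_k=1/\Gamma_k.
\end{equation}
By the same proposition, the next layer is in place on $E_{k+1}$.

By Tietze's theorem, the right sides of (\ref{fix1}) and (\ref{fix2}) extend to continuous functions on $\mathcal B$, with values in the corresponding factors of $\mathcal B_k$. Together, they form a continuous map of $\mathcal B$ into itself. By the Schauder-Tychonoff theorem, this map has a fixed point. By induction, the fixed point belongs to $E_k$, then to $E_k'$, and then to $E_{k+1}$, for every $k$.

For this value of $\mathbf p$, all layers are in place, at the times $\theta_k\le T_0$. By (A1),
\[
\|\nabla u(\theta_k,\cdot)\|_{L^\infty}\ge\frac{c}{T_k}\to+\infty\quad\hbox{as $k\to\infty$}.
\]
This contradicts the smoothness of the solution on $[0,T_0]$. Hence, for some $\mathbf p\in\mathcal B$, the solution blows up no later than at the time $T_0$. The corresponding $\phi$ has all the properties stated in Theorem~\ref{thm-main} if $T_0$ is small enough.~$\Box$

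\end{document}
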